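\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exple}[The]{Example}
\newenvironment{Pf}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\par\medskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\SS{\mathbb{S}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fs{\mathfrak{s}}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}
\def\fk{\mathfrak{k}}
\def\hU{\widehat{U}}
\def\hG{\widehat{G}}
\def\hE{\widehat{E}}
\def\hD{\widehat{\Delta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
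\DeclareMathOperator{\End}{End}

\begin{document}

\title{LVMB manifolds and quotients by nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battisti described by fans the diagonal actions of $\C^m$ which are proper and cocompact on an open subset of $\P^n$. We remove the hypothesis that the action is diagonal, and also the hypothesis that the group is commutative: we classify the proper cocompact projective actions of all connected nilpotent complex Lie groups. For a simply connected group, the quotient is a family of deformations of LVMB manifolds over a product of projective lines, and we decide when it is itself an LVMB manifold. We also list the open subsets of $\P^n$ having a compact quotient by some nilpotent group, connected or not. Two examples show that the hypotheses of the classification are needed.
\end{abstract}

\maketitle
\tableofcontents

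\setcounter{section}{-1}
\section{Introduction}

The manifolds of L\'opez de Medrano and Verjovsky \cite{LV}, Meersseman \cite{Me} and Bosio \cite{Bo}, known as LVMB manifolds, are the compact quotients $U/\C^m$, where $U$ is open in the complex projective space $\P^n$ and $\C^m$ acts properly on $U$ by \emph{diagonal} matrices. Battisti \cite[Theorem~2.2 and Proposition~5.1]{Ba} showed that these actions are described by the pairs $(E,\Delta)$ in which $\Delta$ is a subfan of the fan of $\P^n$ and $E\subset\R^n$ is a subspace of dimension $2m$, such that the support of $\Delta$ projects bijectively onto $\R^n/E$. We call such a pair \emph{admissible}, whatever the dimension of $E$. Ishida \cite{Is} later classified by similar data all compact complex manifolds with a maximal torus action, and Panov \cite{Pa} surveys the resulting theory. In these classifications one always divides by a subgroup of an algebraic torus.

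Other projective groups also have compact quotients. Jordan blocks occur in the resonant deformations studied by Loeb and Nicolau \cite{LN}. Blanchard's threefolds \cite{Bl} are quotients of $\P^3\setminus\P^1$ by unipotent groups; see Kato \cite{Ka} for their place among the quotients of domains of $\P^3$ containing a line. Seade \cite{Se} recently constructed quotients by certain solvable groups. In real geometry, compact affine and projective manifolds with nilpotent holonomy were analysed by Fried, Goldman and Hirsch \cite{FGH} and by Benoist \cite{Be}.

Our main purpose is to extend Battisti's theorem to \emph{every} holomorphic action of $\C^m$ on $\P^n$, and in fact to every connected nilpotent complex Lie group. Write $\P^n=\P(V)$. A connected nilpotent group $G\subset\PGL(V)$ preserves a splitting $V=V_0\oplus\dots\oplus V_s$, on each summand of which it acts by scalar multiples of unipotent maps. The logarithms of the moduli of the scalars give a homomorphism $\ord:G\to\R^s$. Given invariant subspaces $F_j\subsetneq V_j$ and a subfan $\Delta$ of the fan of $\P^s$, let $U(F,\Delta)$ be the set of points $[v]$ such that $\{j\mid v_j\in F_j\}$ is the index set of a cone of $\Delta$. Let $A$ (resp.\ $Y'$) be the product of the manifolds $\P(V_j)\setminus\P(F_j)$ over the non-zero $F_j$ of codimension one (resp.\ two). Thus $A$ is an affine space, and $Y'$ projects onto a product $B$ of projective lines.

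\medskip
\noindent\textbf{Theorem~\ref{main}.} {\itshape Let $G\subset\PGL(V)$ be a closed connected nilpotent subgroup which is complex or abelian, and let $U\subset\P(V)$ be a non-empty invariant open set. The action of $G$ on $U$ is proper and cocompact if and only if $U=U(F,\Delta)$, where:
\begin{itemize}
\item[$a)$] if $F_j\neq0$, then the index $j$ is indispensable for $\Delta$ and $F_j$ has codimension one or two in $V_j$;
\item[$b)$] $G$ is transitive on $A$, and for $a\in A$ the orbits of the stabilizer $G_a$ in $Y'$ are the fibres of $Y'\to B$;
\item[$c)$] for every $y\in A\times Y'$, the restriction of $\ord$ to $G_y$ has compact kernel and the pair $(\ord(G_y),\Delta)$ is admissible.
\end{itemize}}

\medskip
For a diagonal action one may take the $V_j$ to be lines. Then $F=0$, conditions $a)$ and $b)$ are empty, and $c)$ is Battisti's condition. The theorem also covers all closed abelian subgroups up to finite index, in particular the discrete ones (Remark~\ref{abelian}). Next we locate the LVMB manifolds among the quotients. The other quotients lie outside Ishida's classification.

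\medskip
\noindent\textbf{Theorem~\ref{quot}.} {\itshape Let $G$ be a simply connected nilpotent complex Lie subgroup of $\PGL(V)$ acting properly and cocompactly on $U$, and let $X=U/G$.

i) There is a holomorphic submersion $X\to B$, each fibre of which is an arbitrarily small deformation of an LVMB manifold.

ii) The following are equivalent: $X$ is an LVMB manifold; $X$ has a maximal torus action; $B$ is a point and $G_a$ is diagonalizable on $V/F$.}

\medskip
Lastly, we find all the open sets that occur, this time for arbitrary nilpotent groups. For a subfan $\Delta$ of the fan of $\P^{n-p}$, let $X_\Delta\subset\P^{n-p}$ be its toric variety and $U_{p,\Delta}\subset\P^n$ the preimage of $X_\Delta$ under the linear projection forgetting $p$ coordinates.

\medskip
\noindent\textbf{Theorem~\ref{domains}.} {\itshape i) A non-empty open set $U\subset\P^n$ has a proper cocompact action of a closed nilpotent subgroup of $\PGL_{n+1}(\C)$ if and only if it is projectively equivalent to $U_{p,\Delta}$, for an admissible pair $(E,\Delta)$ in $\R^{n-p}$ satisfying one of the following:
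\begin{itemize}
\item[$(1)$] $p=0$;
\item[$(2)$] the cone over $X_\Delta$ has a coordinate factor $\C^*$;
\item[$(3)$] $p$ is even and the cone over $X_\Delta$ has a coordinate factor $\C^2\setminus\{0\}$.
\end{itemize}

ii) The group can be taken to be a complex subgroup isomorphic to $\C^m$ if and only if there is such a description with $\dim E=2(m-p)$, and with $m-p\geqslant2$ in case $(3)$.}

\medskip
Section~1 reduces the problem to a real simply connected group and to finitely many open sets. Theorem~\ref{main} is proved in Section~2. The bound in $a)$ comes from the signature theorem, and the hardest point, the necessity of $b)$, from a rigidity property of algebraic sets that are Lipschitz graphs near infinity. Sections~3 and~4 contain the proofs of the other two theorems. In Section~5 we show that Theorem~\ref{main} fails for connected solvable complex groups, and for real or discrete nilpotent groups. For these last groups we determine the open sets but do not classify the actions.

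\section{Nilpotent groups of projective transformations}

\subsection{Admissible pairs}
We view $\R^s$ as $\R^{s+1}/\R(1,\dots,1)$ and write $e_0,\dots,e_s$ for the images of the basis vectors. The cones of the fan of $\P^s$ are generated by the proper subfamilies of $(e_0,\dots,e_s)$. For a subfan $\Delta$, let $\cE$ be the collection of the complements of the index sets of its maximal cones. An index is \textbf{indispensable} if it lies in every $I\in\cE$.

\begin{Def}
Let $E\subset\R^s$ be a linear subspace. The pair $(E,\Delta)$ is \textbf{admissible} if $\R^s\to\R^s/E$ maps the support $|\Delta|$ bijectively onto $\R^s/E$.
\end{Def}

Let $\hE\subset\R^{s+1}$ be the preimage of $E$, and $\hD$ the fan of coordinate cones of $\R^{s+1}$ with the same index sets as $\Delta$. Admissibility means that each coset of $\hE$ meets $|\hD|$ exactly once. The diagonal case of our problem takes the following form.

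\begin{Lem}\label{diag}
Let $W_0,\dots,W_s$ be non-zero complex vector spaces, and let $t\in\hE$ act on $W_j$ by $e^{t_j}$. The action of $\hE$ on
\[\bigcup_{I\in\cE}\Big\{w\in\bigoplus W_j\ \Big|\ w_j\neq0\text{ for all }j\in I\Big\}\]
is proper and cocompact if and only if $(E,\Delta)$ is admissible.
\end{Lem}
\begin{Pf}
When the $W_j$ are lines, this is \cite[Lemma~2.3, Proposition~1.16 and \S2.2.2]{Ba}; see also \cite{Pa}. The map $w\mapsto(\|w_j\|)_j$ is proper and equivariant onto a set which does not depend on the dimensions of the $W_j$, so the general case follows.
\end{Pf}

By an \textbf{LVMB manifold} we mean the quotient of some $X_\Delta$ by a proper cocompact diagonal holomorphic action of $\C^m$, $m\geqslant0$. No further general position is required of the weights.

\subsection{Blocks and hulls}
A Lie group acting properly on an open subset of $\P(V)$ by projective maps has compact kernel and closed image in $\PGL(V)$. So let $G\subset\PGL(V)$ be a closed nilpotent subgroup, and $\hG\subset\GL(V)$ its preimage. The identity component of the Zariski closure of $\hG$ is nilpotent, hence the direct product of a torus and a unipotent group. We may therefore split $V$ into \textbf{blocks} $V_0,\dots,V_s$, with full flags $0=V_j^0\subset V_j^1\subset\cdots$, in such a way that a subgroup of finite index of $\hG$ lies in
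\[M=\prod_{j=0}^s\C^*\cdot\mathcal U_j,\]
where $\mathcal U_j$ is the group of all unipotent maps preserving the flag of $V_j$. From now on we assume $\hG\subset M$. This is no restriction if $G$ is connected. We fix a basis adapted to the flags.

Let $\chi_j(g)$ be the eigenvalue of $g\in M$ on $V_j$, and put $\mu(g)=(\log|\chi_j(g)|)_j\in\R^{s+1}$. The class of $-\mu(g)$ in $\R^s$ defines $\ord:G\to\R^s$. We have $M=T\times M^+$, where $T=(\SS^1)^{s+1}$ is central and $M^+=\prod\R_{>0}\cdot\mathcal U_j$ is a simply connected nilpotent real Lie group. By Malcev's theory \cite[Chapter~II]{Ra}, a closed subgroup of $M^+$ is cocompact in the smallest closed connected subgroup containing it.

\begin{Def}
The \textbf{hull} $S$ of $G$ is the smallest closed connected subgroup of $M^+$ containing $\hG T\cap M^+$.
\end{Def}

Both $\hG$ and $S$ are closed and cocompact in $S\times T$. On an $M$-invariant open set, one of these three groups therefore acts properly and cocompactly if and only if the others do. A proper action of $S$ is free, as $S$ has no non-trivial compact subgroup. If $G$ is connected, $S$ is just the projection of $\hG$ to $M^+$.

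\subsection{Invariance of the open set}
We write $\hU\subset V\setminus\{0\}$ for the cone over $U$. The next lemma extends \cite[Proposition~5.1]{Ba}. The idea of passing to a maximal nilpotent group is taken from Benoist \cite{Be}.

\begin{Lem}\label{inv}
If $G$ acts cocompactly on an open set $U$, then $M$ preserves $\hU$.
\end{Lem}
\begin{Pf}
Choose a compact set $K\subset\hU$ with $\hG K=\hU$, and a central series $1=M_0\subset M_1\subset\dots\subset M$ of connected subgroups. Suppose that $M_i$ preserves $\hU$. The group $H=\hG M_i$ is normalized by $M_{i+1}$. If $g\in M_{i+1}$ is close to $1$, then $gK\subset\hU$, so $g\hU=gHK=HgK\subset\hU$. Being connected, $M_{i+1}$ preserves $\hU$.
\end{Pf}

\begin{Rem}\label{abelian}
If $G$ is abelian, so is $\hG$, whose commutators are both scalar and unipotent; hence so is $S$. By Lemma~\ref{inv}, $G$ and the image of $S$ in $\PGL(V)$ act properly and cocompactly on the same open sets. Closed abelian groups are thus reduced to connected ones.
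\end{Rem}

\section{Describing compact quotients in terms of fans}

\subsection{The classification}
Let $F_j\subsetneq V_j$ be invariant subspaces and $\Delta$ a subfan of the fan of $\P^s$. We put
\[U(F,\Delta)=\bigcup_{I\in\cE}\{[v]\mid v_j\notin F_j\text{ for all }j\in I\},\]
as well as $F=\bigoplus F_j$, $p_j=\dim F_j$, $p=\dim F$ and $J=\{j\mid p_j>0\}$. Let $J_r$ be the set of $j\in J$ with $\dim V_j/F_j=r$, and
\[Y_j=\P(V_j)\setminus\P(F_j),\quad Y=\prod_{J}Y_j,\quad A=\prod_{J_1}Y_j,\quad Y'=\prod_{J_2}Y_j,\quad B=\prod_{J_2}\P(V_j/F_j).\]
An empty product is a point. If the elements of $J$ are indispensable, there is an equivariant projection $U(F,\Delta)\to Y$.

\begin{The}\label{main}
Let $G\subset\PGL(V)$ be a closed connected nilpotent subgroup which is complex or abelian, and let $U\subset\P(V)$ be a non-empty invariant open set. The action of $G$ on $U$ is proper and cocompact if and only if $U=U(F,\Delta)$, where:
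\begin{itemize}
\item[$a)$] if $F_j\neq0$, then the index $j$ is indispensable for $\Delta$ and $F_j$ has codimension one or two in $V_j$;
\item[$b)$] $G$ is transitive on $A$, and for $a\in A$ the orbits of the stabilizer $G_a$ in $Y'$ are the fibres of $Y'\to B$;
\item[$c)$] for every $y\in A\times Y'$, the restriction of $\ord$ to $G_y$ has compact kernel and the pair $(\ord(G_y),\Delta)$ is admissible.
\end{itemize}
\end{The}

The stabilizer $S_y$ of a point $y\in Y$ is connected, being the intersection of two connected subgroups of $M^+$. It contains the positive homotheties, so $\mu(S_y)=\hE_y$ for a subspace $E_y\subset\R^s$. For connected $G$, the groups $G$ and $S$ have the same orbits in $Y$, and $c)$ says that $\mu$ is injective on $S_y$ and that $(E_y,\Delta)$ is admissible.

Under $a)$ we have $Y=A\times Y'$. A \textbf{section} is a submanifold $L=\{a\}\times\prod_{J_2}L_j$ of $Y$, where $a\in A$ and each $L_j\subset Y_j$ is a projective line. It maps isomorphically onto $B$, and its inclusion in $Y$ is a homotopy equivalence. Since $L_j$ has normal bundle $\cO(1)^{p_j}$, \emph{the normal bundle $\nu_L$ of a section has ample determinant}. Under $b)$, every orbit in $Y$ has real dimension $2p$ and meets every section transversally, in exactly one point.

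\subsection{Preliminary results}\label{prelim}
In this subsection $G$ is any closed group with $\hG\subset M$, acting properly and cocompactly on a non-empty open set $U$.

\begin{Prop}\label{shape}
We have $U=U(F,\Delta)$, where $F_j=V_j^{p_j}$, the elements of $J$ are indispensable, and all members of $\cE$ have the same cardinality $q=\dim S-2p$.
\end{Prop}
\begin{Pf}
The orbits of $M$ in $V$ are the sets $O_d=\prod_j(V_j^{d_j}\setminus V_j^{d_j-1})$, with $0\leqslant d_j\leqslant\dim V_j$ and $V_j^{-1}=\emptyset$. By Lemma~\ref{inv}, $\hU$ is the union of the $O_d$ for $d$ in some set $\mathcal D$. As $\hU$ is open, $\mathcal D$ is closed under increasing the $d_j$, and $\hU$ is connected.

Let $d$ be minimal in $\mathcal D$, so that $O_d$ is closed in $\hU$, and let $k=\dim S$. The principal bundle $\hU\to\hU/S$ is trivial, since $S$ is diffeomorphic to $\R^k$. The manifolds $\hU/S$ and $O_d/S$ are compact and connected. So the first non-zero real cohomology group with compact supports, of $\hU$ as of $O_d$, is a line in degree $k$, and restriction gives an isomorphism
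\begin{equation}\label{res}
H^k_c(\hU)\cong H^k_c(O_d).
\end{equation}
In our coordinates $O_d=\C^{p(d)}\times(\C^*)^{q(d)}\times\{0\}$, where $q(d)$ is the number of non-zero $d_j$. Thus $k=2p(d)+q(d)$, and $H^k_c(O_d)=H^2_c(\C)^{\otimes p(d)}\otimes H^1_c(\C^*)^{\otimes q(d)}$.

Complex conjugation of a single coordinate preserves every $M$-orbit, and commutes with \eqref{res}. Conjugation acts by $-1$ on $H^2_c(\C)$ and by $+1$ on $H^1_c(\C^*)$. Hence the coordinates of the factor $\C^{p(d)}$ are exactly those whose conjugation acts by $-1$ on $H^k_c(\hU)$. It follows that $F_j=V_j^{\max(d_j-1,0)}$ is independent of the minimal element $d$. It remains to take for $\cE$ the set of supports of the minimal elements.
\end{Pf}

Fix $I\in\cE$. If $V'_j\supsetneq F_j$ is a member of the flag of $V_j$ for each $j\in I$, then
\[\Omega(V')=\prod_{j\in I}(V'_j\setminus F_j)=\hU\cap\bigoplus_{j\in I}V'_j\]
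is closed in $\hU$. The torus $T$ acts on it through a free action of $(\SS^1)^I$, and $S$ acts freely, properly and cocompactly on the manifold $\Omega(V')/T$. When $V'_j=V_j^{p_j+1}$ for all $j\in I$, this manifold is connected of dimension $2p+q$, so it is a single orbit. We deduce:
\begin{equation}\label{trans}
\begin{gathered}
\mu_I=(\mu_j)_{j\in I}:S\to\R^I\text{ is onto, and}\\
S\text{ is transitive on }\prod_{j\in J}A_j,\text{ where }A_j=\P(V_j^{p_j+1})\setminus\P(F_j).
\end{gathered}
\end{equation}

\begin{Lem}[Codimension]\label{codim}
We have $J=J_1\cup J_2$, and $p_j$ is even for $j\in J_2$.
\end{Lem}
\begin{Pf}
Let $j\in J$ and $2\leqslant r\leqslant\dim V_j/F_j$. Take $V'_j=V_j^{p_j+r}$, and $V'_i=V_i^{p_i+1}$ for the other $i\in I$. Then $Z=\Omega(V')/(S\times T)$ is a closed manifold of dimension $2r-2$. The unit sphere of a complement of $F_j$ in $V'_j$, together with fixed vectors in the other factors, defines a homotopy equivalence $\P^{r-1}\to\Omega(V')/T$, and hence a homotopy equivalence $f:\P^{r-1}\to Z$.

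Up to trivial real summands, the pull-back of the tangent bundle of $Z$ to $\Omega(V')/T$ is the bundle associated with the representation $\bigoplus V'_i$ of $(\SS^1)^I$. So its pull-back by $f$ is stably isomorphic to $\cO(1)^{p_j+r}$. For $r=3$, orient $Z$ by $f$. Its signature is $1$ and its Pontryagin number is $p_j+3$. The signature theorem gives $p_j=0$, a contradiction. For $r=2$, $Z$ is a sphere, and the vanishing of $w_2(Z)$ shows that $p_j$ is even.
\end{Pf}

\begin{Lem}[Stabilizers]\label{stab}
If the $S$-orbit of $y$ is closed in $Y$, then $\mu$ is injective on $S_y$ and $(E_y,\Delta)$ is admissible.
\end{Lem}
\begin{Pf}
The preimage of the orbit is closed in $\hU$, so $S_y$ acts properly and cocompactly on the fibre of $\hU$ over $y$. The group $S_y$ preserves the lines $y_j$ for $j\in J$ and $V_j^1$ for $j\notin J$, and acts on them by $e^{\mu_j}$. The sum of these lines meets $\hU$ in a closed subset of the fibre, namely the cone over $X_\Delta$. The action there is free, so $\mu$ is injective on $S_y$, and Lemma~\ref{diag} applies.
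\end{Pf}

\subsection{From actions to toric data}\label{nec}
We keep the hypotheses of \S\ref{prelim} and assume moreover that $G$ is connected, and complex or abelian. Condition $a)$ is already proved. Condition $b)$ implies that all orbits in $Y$ are closed, so it implies $c)$ by Lemma~\ref{stab}. To prove $b)$ we shall use the following result.

\begin{The}[Fernandes--Sampaio \cite{FS}]\label{FS}
Let $\Gamma$ be an irreducible complex algebraic subset of a complex vector space, with the induced Euclidean distance. If the complement of a compact subset of $\Gamma$ is bi-Lipschitz homeomorphic to the complement of a closed ball in a Euclidean space, then $\Gamma$ is an affine subspace.
\end{The}

Project the Lie algebra $\fs$ of $S$ to that of $\prod_J\mathcal U_j$, let $\fn$ be the complex span of the image, and put $N=\exp\fn$. This is a unipotent algebraic group acting on $Y$. Let $N_0$ be the kernel of $\mu_I:S\to\R^I$. By \eqref{trans} it is connected of real dimension $2p$.

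Take $V'_j=V_j$ for $j\in J$ and $V'_j=V_j^1$ for $j\in I\setminus J$, and put
\[\Omega=\Omega(V'),\qquad \widetilde Y=\Omega/T,\qquad Z=\widetilde Y/S,\qquad \ell=|J_2|.\]
Then $\widetilde Y\to Y$ is a principal $\R^I$-bundle and $Z$ is a closed connected manifold of real dimension $2\ell$. An element of $N_0$ fixing a point of $Y$ fixes the points of $\Omega$ above it. Hence $N_0$ acts freely on $Y$, and we regard it as a real subgroup of $N$, with Lie algebra $\fn_0$. The hypothesis on $G$ is used in one way only: $[\fs,\fs]=[\widehat\fg,\widehat\fg]$ is a complex subspace, so that
\begin{equation}\label{derived}
\fn':=[\fn,\fn]\subset\fn_0.
\end{equation}

Every $N$-orbit in $Y$ has complex dimension at least $p$. If it has dimension $p$, then by connectedness and a dimension count it is a single $N_0$-orbit, and its preimage in $\widetilde Y$ is a single $S$-orbit.

\begin{Prop}\label{orbits}
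All $N$-orbits in $Y$ have dimension $p$, and condition $b)$ holds.
\end{Prop}
\begin{Pf}
We argue by induction on $\ell$. The case $\ell=0$ and the transitivity on $A$ follow from \eqref{trans}. Let $\ell\geqslant1$.

\smallskip
\emph{Step 1: the divisor at infinity.} For $j\in J_2$ let $D_j\subset Y$ be the invariant hypersurface $\{y_j\in A_j\}$, and let $D=\bigcup D_j$. Replace $V_j$ by $V_j^{p_j+1}$, and $U$ by its intersection with the resulting hyperplane. This preserves our hypotheses, as well as $F$ and $\Delta$, and replaces $Y$ by $D_j$. By induction, for any section $L$, each $N$-orbit in $D_j$ has dimension $p$ and meets $L\cap D_j$ exactly once, transversally in $D_j$. Therefore
\begin{equation}\label{split}
T_xY=T_xL\oplus\fn_0\cdot x
\end{equation}
for $x\in L\cap D$, and hence for all $x\in L$ near $D$. Lifting $L$ to $\widetilde Y$ by means of unit vectors gives a map $\psi:L\to Z$. It is injective on the compact set $L\cap D$ and is an immersion at each point of that set. So $\psi$ is injective on a neighbourhood of $L\cap D$ in $L$.

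For $j\in I$ let $\alpha_j$ be the last coordinate of $V'_j$, and for $j\in J_2$ let $\beta_j$ be the one before it. The functions $z_j=\beta_j/\alpha_j$ are regular on the affine space $Y\setminus D$, and $z=(z_j)$ maps $L\setminus D$ isomorphically onto $\C^\ell$. Moreover $z(gy)=z(y)+\lambda(g)$ for a homomorphism of complex groups $\lambda:N\to\C^\ell$.

\smallskip
\emph{Step 2: a large orbit gives a non-linear variety.} Suppose that an orbit $O\subset Y\setminus D$ has dimension $p+c$ with $c\geqslant1$. Like every orbit of a unipotent group in an affine variety, it is closed in $Y\setminus D$. Take a section $L$ meeting $O$. The components of $L\cap O$ have dimension at least $c$, so they approach $D$, where the intersection is transverse by \eqref{split}. Thus all nearby sections meet $O$. The evaluation map from the family of all sections to $Y$ is a submersion, so by Sard's theorem we may assume that $L$ meets $O$ and is everywhere transverse to it. Let $C$ be a component of $L\cap O$. It is a smooth affine variety of dimension $c$, whose closure $\overline C$ in $L$ satisfies $\overline C\setminus C\subset D$.

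Let $\fn_x$ be the isotropy algebra of $x$. The ideal $\fm=\fn'+\fn_x$ is independent of $x\in O$. Put $Q=\fn/\fm$, fix $x_0\in O$ and define a morphism
\[u:O\to Q,\qquad u(\exp(\xi)x_0)=\xi\bmod\fm.\]
Its fibres are the orbits of $\exp\fn'$. By \eqref{derived} we have $\fn_0+\fm=\fn_0\oplus\fn_x$, so the image $Q_0$ of $\fn_0$ in $Q$ has real codimension $2c$. On $O$, the map $z$ is an affine function of $u$. Hence $u$ embeds $C$ as a closed algebraic subvariety $\Gamma$ of $Q$.

For every $x\in\overline C$ the map $\fn\to T_xY/T_xL$ is onto, so its kernels $\fk_x$ form a vector bundle $\fk$ on $\overline C$. We have $\fk_x\cap\fn'=0$. On $D$ this follows from \eqref{derived} and \eqref{split}. On $C$ it holds because $\fk_x\cdot x=T_xC$, the map $u|_C$ is an immersion, and $\fn'$ acts freely. The bundle $\fk\oplus\fn'$ contains $\fm$ over $C$, hence over $\overline C$, and
\[\tau_x=(\fk_x\oplus\fn')/\fm\subset Q\]
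is a bundle of rank $c$ on $\overline C$ with $\tau_x=T_{u(x)}\Gamma$ for $x\in C$. Now $\det\tau\cong\det\fk$ is dual to the ample bundle $\det\nu_L|_{\overline C}$. So $\tau$ is not constant, and \emph{$\Gamma$ is not an affine subspace}.

\smallskip
\emph{Step 3: the variety is linear.} Let $\pi:Q\to Q/Q_0\cong\R^{2c}$ be the projection. By \eqref{split}, $\pi$ is an isomorphism on $\tau_x$ for $x\in\overline C$ near $D$. Any limit of $h/\|h\|$, with $h\to\infty$ in $\Gamma$, lies in $\tau_x$ for some $x\in\overline C\cap D$. Indeed, by the curve selection lemma the limit is attained along a semialgebraic arc, and the tangent lines of the arc have the same limit direction. Consequently $\|h\|=O(\|\pi h\|)$ at infinity in $\Gamma$. Thus $\pi|_\Gamma$ is proper, and over the complement of a large closed ball it is a finite covering whose local inverses have uniformly bounded derivatives.

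Suppose $c\geqslant2$. The complement of the ball is simply connected, and the connected Stein manifold $\Gamma$ has only one end. So the covering has one sheet, and outside a compact set $\Gamma$ is the graph of a Lipschitz map. By Theorem~\ref{FS} it is an affine subspace.

Suppose $c=1$. Let $\widetilde O\subset\widetilde Y$ be the preimage of $O$, and $\rho=(\log|\alpha_j|)_{j\in I}:\widetilde O\to\R^I$. The fibres of $(\rho,u):\widetilde O\to\R^I\times Q$ are orbits of $\exp\fn'\subset S$. The group $S$ acts on the target by translations, through a real subspace which projects onto $\R^I$ with kernel $Q_0$. So there is a linear map $\kappa:\R^I\to Q/Q_0$ such that the fibres of
\[\varphi=\pi\circ u-\kappa\circ\rho:\widetilde O\to Q/Q_0\cong\R^2\]
are the $S$-orbits. Restrict $\varphi$ to the lift of $C$ by unit vectors. By Step~1 it is injective outside a compact subset of $C$. On this lift $\|\rho\|=O(\log(2+\|z\|))$, so $\varphi=\pi\circ u+O(\log\|u\|)$ at infinity.

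At a puncture of the curve $C$, the map $u$ has a pole of some order $e\geqslant1$, and $\pi$ is an isomorphism on the complex line spanned by its leading coefficient. Hence $\varphi$ sends a small circle around the puncture to a simple closed curve of winding number $\pm e$ about the origin. This forces $e=1$. The non-zero winding number also shows that the image of each punctured neighbourhood contains a neighbourhood of infinity in $\R^2$. By injectivity there is only one puncture. So $\Gamma$ has degree one and is a line.

In both cases we contradict Step~2. Therefore all $N$-orbits have dimension $p$.

\smallskip
\emph{Step 4: identification of the orbits.} The map $\widetilde Y\to Z$ now factors through a submersion $Y\to Z$, which is a homotopy equivalence. Its fibres are the orbits of $G$, and also those of $N$. They are the leaves of a holomorphic foliation, so $Z$ has a complex structure for which $Y\to Z$ is holomorphic. For any section $L$, the map $L\to Z$ is a holomorphic homotopy equivalence between compact complex manifolds of dimension $\ell$. It has degree one and contracts no curve, so it is an isomorphism.

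Fix $a\in A$ and identify $Z$ with $B$ by means of one section. We obtain a holomorphic map $f=(f_j):\{a\}\times Y'\to B$ whose fibres are the $G_a$-orbits. On each section it induces an automorphism of $B$ homotopic to the identity, that is, an element of $\PGL_2(\C)^\ell$. Any two points of $Y_i$, $i\in J_2$, are joined by a chain of lines in $Y_i$. So $f_j$ depends only on $y_j$, and it has degree one on lines. As $\P(F_j)$ has codimension two, $f_j$ extends to a rational function on $\P(V_j)$. It is therefore the quotient of two linear forms with no common zero in $Y_j$. Their common kernel must be $F_j$. Thus $f$ has the same fibres as $Y'\to B$.
\end{Pf}

\subsection{From toric data to actions}\label{suff}
Conversely, assume that $U=U(F,\Delta)$ satisfies $a)$, $b)$ and $c)$. The set $\hU$ is invariant under $\hG T=S\times T$, so it suffices to show that $S$ acts on it properly and cocompactly.

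Fix a section $L$ and let $\hU_L$ be its preimage in $\hU$. By $b)$, the map $S\times L\to Y$ is a surjective submersion. Each compact subset of $\hU$ is therefore contained in the product of a compact subset of $S$ and a compact subset of $\hU_L$. If the action were not proper, there would be $v^i\to v$ and $\exp(\xi_i)v^i\to v'$ in $\hU_L$, with $\xi_i\to\infty$ in $\fs$. Each orbit in $Y$ meets $L$ once, so $\xi_i\in\fs_{y^i}$, where $y^i\in L$ is the image of $v^i$. After extraction, $\xi_i/\|\xi_i\|$ converges to a non-zero $\xi\in\fs_y$, where $y$ is the image of $v$. By $c)$, $t=\mu(\exp\xi)$ is a non-zero element of $\hE_y$.

The unipotent parts of $\exp(\pm\xi_i)$ grow polynomially in $\|\xi_i\|$. So if $t_j>0$, then $\exp(-\xi_i)$ tends to $0$ on $V_j$, and $v_j=0$. Likewise $t_j<0$ gives $v'_j=0$. The positive and negative parts $t^+$ and $t^-$ of $t$ are thus distinct points of $|\hD|$, and $t^+-t^-\in\hE_y$. This contradicts admissibility, so the action is proper.

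Now $\hU/S$ is a connected manifold of dimension $2(n+1-p)-\dim\hE_y$. It is homotopy equivalent to $\hU$, hence to the open set $\hU/F\subset V/F$. By Lemma~\ref{diag}, $(\hU/F)/\hE_y$ is a closed manifold with the same dimension and homotopy type. So the top homology of $\hU/S$ modulo $2$ is non-zero, and $\hU/S$ is compact. This completes the proof of Theorem~\ref{main}.\hfill$\blacksquare$

\section{Detecting LVMB manifolds among the quotients}

An effective action of a compact torus $K$ by biholomorphisms of a connected manifold $X$ is \textbf{maximal} if $\dim K+\dim K_x=\dim_\R X$ for some $x\in X$. LVMB manifolds have such actions. Conversely, if $X$ is compact and the action is maximal, then $K$ is a maximal compact torus of $\operatorname{Aut}(X)$, and $X$ is equivariantly the quotient of a non-singular toric variety for $K^\C$ by a complex subgroup of $K^\C$ acting freely and properly. These facts are due to Ishida \cite{Is}.

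\begin{The}\label{quot}
Let $G$ be a simply connected nilpotent complex Lie subgroup of $\PGL(V)$ acting properly and cocompactly on $U$, and let $X=U/G$.

i) There is a holomorphic submersion $X\to B$, each fibre of which is an arbitrarily small deformation of an LVMB manifold.

ii) The following are equivalent: $X$ is an LVMB manifold; $X$ has a maximal torus action; $B$ is a point and $G_a$ is diagonalizable on $V/F$.
\end{The}
\begin{Pf}
i) The group $G$ has no non-trivial compact subgroup, so it acts freely. Let $U_a$ and $U_y$ be the fibres of $U$ over $a\in A$ and $y\in Y$. By $b)$, $X=U_a/G_a$ submerses onto $B$, with fibres $U_y/G_y$. Here $U_y$ is a toric open subset of $\P(V_y)$, where $V_y=\bigoplus_{j\in J}y_j\oplus\bigoplus_{j\notin J}V_j$. The orbit of $y$ is contractible, so $G_y$ is connected. By $c)$ it embeds in $\R^s$, so it is a complex vector group. By Lemma~\ref{diag}, the quotient of $U_y$ by the diagonal part of its action is an LVMB manifold.

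Conjugate the action on $V_y$ by the map multiplying the $i$-th basis vector of each block by $t^{-i}$. We get a holomorphic family of actions on $U_y$ which extends to $t=0$, where it is the diagonal part. The estimate of \S\ref{suff} is uniform for bounded $t$, so $G_y$ acts properly on $U_y\times\C$. The quotient submerses onto $\C$ with compact connected fibres. Its central fibre is LVMB, and all the others are isomorphic to $U_y/G_y$.

ii) If $B$ is a point, then $y=a$, $V_y\cong V/F$ and $X=U_y/G_y$. So the third condition implies the first, which implies the second.

Assume that $K$ acts maximally. The torus $T$ acts on $X$. As in \cite[Lemma~4.1]{Ba}, we use the conjugacy of maximal compact tori of $\operatorname{Aut}(X)$ to arrange that $K$ contains its image. The group $K^\C$ is abelian and has finitely many orbits. So the algebra $\C^{s+1}$ of block scalar matrices has finitely many isotropy subalgebras on $X$.

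Let $v\in\Omega$ lie over a point $y$ of a section $L$, with $\Omega$ as in \S\ref{nec}. An element $\zeta\in\C^{s+1}$ vanishes at the image of $v$ in $X$ if and only if $\zeta v\in\widehat\fg v$, that is,
\[(\zeta_j)_{j\in I}\in d\chi_I(\widehat\fg_y)\subset\C^I.\]
The map $d\chi_I=(d\chi_j)_{j\in I}$ is injective on $\widehat\fg_y$, since the action is free. Its image varies continuously with $y\in L$ and takes finitely many values, so it is constant. The bundle $(\widehat\fg_y)_{y\in L}$ is therefore trivial. But the quotient bundle $(\widehat\fg/\widehat\fg_y)_{y\in L}$ is $\nu_L$, whose determinant is ample. Hence $B$ is a point.

Replacing $(V,G)$ by $(V_y,G_y)$, we may now assume that $G$ is abelian and $F=0$. Write $\xi\in\widehat\fg$ as $\xi_s+\xi_n$, with $\xi_s\in\C^{s+1}$ and $\xi_n$ nilpotent. Then $\xi_n$ and $-\xi_s$ induce the same vector field $\theta$ on $X$. Since $\xi_n$ kills the vectors of $\Omega$, the field $\theta$ has a zero with nilpotent linear part. On the other hand it comes from the Lie algebra of $K^\C$. We may lift it to a torus vector field on Ishida's toric variety which vanishes at a point above that zero. In a toric chart the lift is $\sum\zeta_ix_i\partial/\partial x_i$, and each non-zero $\zeta_i$ is an eigenvalue of the linear part of $\theta$. So $\theta=0$.

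This means that $\xi_nv=\eta(v)v$ for a holomorphic map $\eta:\hU\to\widehat\fg$. The map $\eta$ is $\hG$-invariant, hence constant, and it vanishes on $\Omega$. Thus $\xi_n=0$.
\end{Pf}

\section{Which open sets have a compact quotient?}

\begin{The}\label{domains}
i) A non-empty open set $U\subset\P^n$ has a proper cocompact action of a closed nilpotent subgroup of $\PGL_{n+1}(\C)$ if and only if it is projectively equivalent to $U_{p,\Delta}$, for an admissible pair $(E,\Delta)$ in $\R^{n-p}$ satisfying one of the following:
\begin{itemize}
\item[$(1)$] $p=0$;
\item[$(2)$] the cone over $X_\Delta$ has a coordinate factor $\C^*$;
\item[$(3)$] $p$ is even and the cone over $X_\Delta$ has a coordinate factor $\C^2\setminus\{0\}$.
\end{itemize}

ii) The group can be taken to be a complex subgroup isomorphic to $\C^m$ if and only if there is such a description with $\dim E=2(m-p)$, and with $m-p\geqslant2$ in case $(3)$.
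\end{The}

We regard the quaternions $\HH$ as a real form of the algebra $\End(\C^2)$. Non-zero quaternions are invertible, so $h\mapsto hw$ is a bijection $\HH\to\C^2$ for each $w\neq0$.

\medskip
\begin{Pf}
\emph{Necessity.} Pass to a subgroup of finite index and apply \S\ref{prelim}. The set $\hU/F\subset V/F$ is the cone over a toric open set $X_\Delta\subset\P^{n-p}$, and $U=U_{p,\Delta}$. Take $y$ in the closed orbit $\prod_JA_j$ of \eqref{trans}. By Lemmas~\ref{stab} and~\ref{diag}, $\hE_y$ acts properly and cocompactly on $\hU/F$ by positive diagonal matrices. Lemma~\ref{diag}, applied now to the coordinate lines of $V/F$, gives an admissible pair $(E,\Delta)$ with $\dim E=\dim S-2p-1$. If $J$ is empty we are in case $(1)$, and if $J_1$ is non-empty we are in case $(2)$. Otherwise Lemma~\ref{codim} puts us in case $(3)$.

If $G\cong\C^m$, then $\dim S=2m+1$, so $\dim E=2(m-p)$. When $J_2\neq\emptyset$, the algebras $\fg_y$ form a complex bundle of rank $m-p$ on a section $L$, of negative degree on each factor $L_j$. This bundle is trivial as a real bundle, because $\mu_I$ identifies $\fg_y$ with $\R^I/\R(1,\dots,1)$. A line bundle of non-zero degree has non-zero Euler class, so $m-p\geqslant2$.

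\smallskip
\emph{Sufficiency.} An even-dimensional real space $E'$ is the isomorphic image, under the real part, of some complex subspace $\fg(E')\subset E'\otimes\C$. In case $(1)$ we use the diagonal groups $\exp E$ for i) and $\exp\fg(E)$ for ii).

Let $p>0$. In case $(2)$ put $r=1$ and $(E_0,\Delta_0)=(E,\Delta)$. In case $(3)$ put $r=2$, and restrict the action of $\hE$ to the closed subset obtained by replacing the factor $\C^2\setminus\{0\}$ with $\C^*\times\{0\}$. By Lemma~\ref{diag} this gives an admissible pair $(E_0,\Delta_0)$ with $\dim E_0=\dim E$. In both cases $U=U(F,\Delta_0)$, where $V_0=F\oplus\C^r$, the other blocks are lines, and $0$ is indispensable. The space $E_0\otimes\C$ acts by block scalar matrices, and commutes with the abelian algebra $\Hom(\C^r,F)\subset\End(V_0)$.

For i), take the Lie algebra $E_0\oplus\Hom(\C,F)$ if $r=1$, and $E_0\oplus\HH^{p/2}$ if $r=2$, where $F=(\C^2)^{p/2}$. For ii) with $r=1$, take $\fg(E_0)\oplus\Hom(\C,F)$. The conditions of Theorem~\ref{main} hold with $E_y=E_0$.

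There remains ii) with $r=2$. Write $p=2d$, and $E_0=\HH\oplus E_1$ as a real vector space; this is possible since $\dim E_0\geqslant4$. Let $P_d$ be the space of homogeneous polynomial maps $\C^2\to\C^2$ of degree $d$, and identify $F$ with $P_{d-1}$. Let $f\in P_d$ act on $V$ with nilpotent part $(w\mapsto\partial_wf)\in\Hom(\C^2,F)$ and with block scalar part
\[\delta(f)=\big(f(1,0),f(0,1)\big)\in\End(\C^2)=\HH\otimes\C\subset E_0\otimes\C.\]
Put $\fg=P_d\oplus\fg(E_1)$, an abelian algebra of dimension $m$. For $w\neq0$, the map $\partial_w:P_d\to P_{d-1}$ is onto, which gives $b)$. Its kernel consists of the maps $\omega^dx$, where $x\in\C^2$ and $\omega$ is a fixed non-zero linear form vanishing at $w$. For $x\neq0$ the matrix $\delta(\omega^dx)$ has rank one, so it is not in $i\HH$. Hence the real part of $\delta$ maps this kernel isomorphically onto $\HH$, and $c)$ holds with $E_y=E_0$.

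In each of these constructions the Lie algebra injects into that of $M^+/\R_{>0}$, so the exponential embeds it as a closed subgroup of $\PGL(V)$. Theorem~\ref{main} concludes the proof.
\end{Pf}

\begin{Exple}
In the last construction take $d=1$, $s=4$, $\Delta_0=\{0\}$ and $E_0=\R^4$. We get an action of $\C^4$ on an open subset of $\P^7$, and the quotient is a Blanchard threefold, fibred in complex tori over $\P^1$. Now replace the lines $V_1,\dots,V_4$ by planes, with the same characters. The conditions of Theorem~\ref{main} are unaffected, and the complement of $U$ in $\P^{11}$ has codimension two. So $U/\C^4$ is a simply connected compact complex manifold of dimension seven. By Theorem~\ref{quot} it has no maximal torus action.
\end{Exple}

\section{The limits of the classification}

\subsection{Solvable groups}
Let the upper triangular subgroup of $\PGL_2(\C)$ act by left multiplication on $U=\PGL_2(\C)\subset\P^3$. The action is free and proper, with quotient $\P^1$. The complement of $U$ is a smooth quadric, not a union of linear subspaces. Thus Theorems~\ref{main} and~\ref{domains} already fail for a connected solvable complex group of dimension two.

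\subsection{Real and discrete nilpotent groups}
The words ``complex or abelian'' cannot be removed from Theorem~\ref{main}. Let $W=\C^2$, let $\epsilon\in\End(W)$ be non-zero with $\epsilon^2=0$, and let $h_1,\dots,h_4$ be the standard basis of $\HH$. Give $H=\R^4\times\HH\times\HH^4$ the nilpotent group law
\[(\phi,t,u)(\phi',t',u')=(\phi+\phi',\ t+t',\ u+u'+\phi t').\]
It acts unipotently on $V_0=W\oplus W$ and on $V_1=W\oplus W\oplus W^4$ by
\begin{align*}
(w_0,f)&\longmapsto\Big(w_0+\operatorname{Re}(t)\epsilon w_0,\ \ f+\sum_i\phi_ih_iw_0+\sum_i\operatorname{Re}(u_i)h_i\epsilon w_0\Big),\\
(w_1,x,(y_i))&\longmapsto\big(w_1,\ \ x+tw_1,\ \ (y_i+\phi_ix+u_iw_1)\big).
\end{align*}
Let $\hU=\{w_0\neq0,\ w_1\neq0\}$, and let $\Sigma\cong(W\setminus\{0\})^2$ be its subset $\{f=0,\ x=0,\ y=0\}$. The action map $H\times\Sigma\to\hU$ is a diffeomorphism: from the image one recovers $w_1$, $t$ and $u$, then $w_0$, and then $\phi$. Therefore $G=H\times\R_{>0}$, the second factor acting by homotheties of $V_0$, acts properly and cocompactly on $U\subset\P^{15}$. So does its lattice generated by the integer points of $H$ and the homothety of ratio $2$. Here $A$ is a point and $B=\P^1\times\P^1$, but both groups act on $B$ with infinite image. Condition $b)$ fails.

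\end{document}
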